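\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bq}{\bm q}
\newcommand{\bk}{\bm k}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\bz}{\bm z}
\newcommand{\be}{\bm e}
\newcommand{\br}{\bm r}
\newcommand{\bY}{\bm Y}
\newcommand{\cF}{{\cal F}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\E}{\mathbb E}
\newcommand{\disc}{\mathbb D}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Exact optical conductivity of a hole in the 2D $t$-$J$ model at small $J$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive rigorously the conductivity $\sigma(\bq,\omega)$ of one hole in the
square lattice $t$-$J$ model, in the limit where $J$ and the temperature $T$ are
small compared to $t$. The lattice may be arbitrarily large, and spin
fluctuations and closed hole paths are fully retained. The optical spectrum
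converges to the dipole lines of a particle in a circular box. The lowest
$s\to p$ line carries $96.4\%$ of the sum rule and lies at
$6.56\sqrt{\epsilon t}$, where $-\epsilon$ is the free energy per site of the
undoped magnet. This gives $7.09\sqrt{Jt}$ for $T=0$ and $5.46\sqrt{Tt}$ for
$J=0$. The dominance of a single $p$-like excitation is thus exact in this
limit, whereas its linear scaling with $J$, found in small clusters and in the
string picture, fails. We also obtain the crossover in $\bq$ from the line
spectrum to a free band of width $8t$.
\end{abstract}
\maketitle

Holes in a Mott insulator absorb light far below the charge gap, as is well
documented for the cuprates~\cite{Uchida}. In $t$-$J$ clusters of up to 20
sites, Eder, Wr\'obel and Ohta~\cite{EWO} found this absorption to be dominated
at low doping by one resonance near $1.7J$. They assigned it to an $s\to p$
transition of a spin bag and supported this by a string calculation for a single
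hole. Later string theories~\cite{Grusdt} and numerical spectra on four-leg
cylinders~\cite{Bohrdt} also gave rotational energies linear in $J$. Closed
expressions for the conductivity are known if closed hole paths are
discarded~\cite{BR,RZ}, or in infinite dimension~\cite{SV}. For very small $J$
and $T$, on the other hand, the hole is expected to occupy a ferromagnetic
droplet~\cite{Nagaev,RE,WA}. The work closest to ours is that of Xiao and
Wan~\cite{XW}, who continued Monte Carlo data for $J=0$ to real frequencies. They
found a peak which they modelled as an $s\to p$ transition in a soft well, and
noted that its blue shift on cooling conflicts with a hard-walled droplet. To
our knowledge none of these descriptions of the spectrum has been derived from
the 2D Hamiltonian. The aim of this paper is such a derivation for
$(J+T)/t\to0$. Its main result is the complete limiting spectrum, with exact
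frequencies and weights. A single $s\to p$ line does dominate, but its energy
scale at $T=0$ is $\sqrt{Jt}$.

We consider one hole on a periodic $L\times L$ lattice $\Lambda$, $L$ even, with
\[
H=-t\sum_{\av{ij},\sigma}(\hat c^\dagger_{i\sigma}\hat c_{j\sigma}+{\rm H.c.})
+J\sum_{\av{ij}}h_{ij},\qquad
h_{ij}=\gamma\Big(\bm S_i\cdot\bm S_j-\frac{n_in_j}{4}\Big)+(1-\gamma)S_i^zS_j^z .
\]
Here $t>0$, $J\ge0$ and $0\le\gamma\le1$, so that both the $t$-$J$ model
($\gamma=1$) and the $t$-$J_z$ model ($\gamma=0$) are included. For one hole on
a bipartite lattice the Fermi signs can be absorbed in the
basis~\cite{Nagaoka,Tasaki}. The hopping term then reads $-t\sum_{\be}U_{\be}$,
where $\be$ runs over the four unit vectors and the unitary
$U_{\be}=U_{-\be}^\dagger$ moves the hole from $\bx+\be$ to $\bx$ and the spin
the opposite way. We write $U_{\pm\alpha}$ for $\be=\pm\be_\alpha$,
$\alpha=1,2$. With $\br$ the position of the hole, the current, its correlation
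function and the conductivity at $\omega>0$ are
\begin{gather*}
j_\alpha(\bq)=-it\,e^{i\bq\cdot\br}
\big(e^{iq_\alpha/2}U_\alpha-e^{-iq_\alpha/2}U_{-\alpha}\big),\\
C_\alpha(\bq,\omega)=\sum_{\mu,\nu}p_\mu|\av{\nu|j_\alpha(\bq)|\mu}|^2
\delta(\omega-E_\nu+E_\mu),\qquad
\sigma_\alpha(\bq,\omega)=\frac{1-e^{-\omega/T}}{\omega}\,C_\alpha(\bq,\omega),
\end{gather*}
for allowed momenta $\bq\in[-\pi,\pi]^2$. The $p_\mu$ are the eigenvalues of the
Gibbs state $\varrho$. For $T=0$, $\varrho$ may be any ground state or mixture
of ground states, and the definition is that of Ref.~\cite{EWO}.

Let $-\epsilon$ be the free energy per site of the infinite undoped system with
Hamiltonian $J\sum h_{ij}$, where $J+T>0$. The N\'eel state and the completely
random state, used as trial states, together with $\|h_{ij}\|\le1$ give
\begin{equation}
\max(J/2,\,T\ln2)\le\epsilon\le2J+T\ln2 .
\label{eps}
\end{equation}
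Let $a=2.4048\ldots$ be the first zero of the Bessel function $\cJ_0$, and
$b_1=3.8317\ldots$, $b_2,\ldots$ the positive zeros of $\cJ_1$. We denote by
$\psi_\beta$ and $\lambda_\beta$ the normalized Dirichlet eigenfunctions and the
eigenvalues of $-\Delta$ in the unit disc $\disc$. The lowest ones are
$\varphi\propto\cJ_0(a|\by|)$ and $\lambda=a^2$. The relevant length and
frequency are
\begin{equation}
R=\Big(\frac{\lambda t}{\pi\epsilon}\Big)^{1/4},\qquad
\Omega=\frac{t}{R^2}=\frac{\sqrt{\pi\epsilon t}}{a},
\qquad\text{so that}\quad \pi R^2\epsilon=\lambda\Omega .
\label{scales}
\end{equation}
All limits below are taken along an arbitrary sequence of parameters with
\begin{equation}
(J+T)/t\to0,\qquad L/R\to\infty .
\label{limit}
\end{equation}
The ratio $J/T$ is unrestricted, and $L$ may be sent to infinity first. We shall
prove four statements.

(A) \emph{For every bounded continuous $F$ which vanishes near $0$,}
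\begin{equation}
\frac1t\int_0^\infty d\omega\,\sigma_\alpha(0,\omega)F(\omega/\Omega)\to
\sum_{n\ge1}f_n\,F(b_n^2-a^2),\qquad
f_n=\frac{8a^2b_n^2}{(b_n^2-a^2)^3},\qquad \sum_nf_n=1 .
\label{A}
\end{equation}

(B) \emph{If the cutoff $\eta$ obeys $\eta/\Omega\to0$ and
$\eta\sqrt L/t\to\infty$, then
$t^{-1}\int_\eta^\infty d\omega\,\sigma_\alpha(0,\omega)\to1$.}

(C) \emph{If $R\bq\to\bk$, then for every bounded continuous $F$,}
\begin{equation}
\frac{R^2}{t^2}\int_{-\infty}^\infty d\omega\,C_\alpha(\bq,\omega)F(\omega/\Omega)\to
\sum_\beta\big|\av{\psi_\beta|e^{i\bk\cdot\by}(k_\alpha-2i\partial_\alpha)|\varphi}\big|^2
F(\lambda_\beta-\lambda).
\label{C}
\end{equation}

(D) \emph{If $R|q_\alpha|\to\infty$, then for every bounded continuous $F$, with
$\xi_{\bq}=2t(2-\cos q_1-\cos q_2)$,}
\[
\frac{1}{4t^2\sin^2(q_\alpha/2)}\int_{-\infty}^\infty d\omega\,
C_\alpha(\bq,\omega)F(\omega/\xi_{\bq})\to F(1).
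\]

According to (A) the optical spectrum approaches
$t\sum_nf_n\delta(\omega-\omega_n)$ with $\omega_n=(b_n^2-a^2)\Omega$, the
widths of the lines being $o(\Omega)$. The first three weights are $0.964$,
$0.028$ and $0.005$, their frequencies are in the ratio $1:4.88:10.98$, and
\begin{equation}
\omega_1=\frac{b_1^2-a^2}{a}\sqrt{\pi\epsilon t}\approx
\begin{cases}
7.09\sqrt{Jt}, & T=0,\ \gamma=1\quad(\epsilon\approx1.1694J),\\
4.64\sqrt{Jt}, & T=0,\ \gamma=0\quad(\epsilon=J/2),\\
5.46\sqrt{Tt}, & J=0\quad(\epsilon=T\ln2).
\end{cases}
\label{w1}
\end{equation}
In the first line we inserted the known Heisenberg ground state
energy~\cite{Sandvik}. Since the optical sum rule has the value
$-E_{\rm kin}/4=t[1+o(1)]$, the lines exhaust it. Statement (B) excludes
additional weight at lower frequencies, which on a torus could otherwise be
compensated by a negative Drude weight. In particular, for $L\to\infty$ the
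weight in any window $c_1J\le\omega\le c_2J$ is $o(t)$. Finally,
Ref.~\cite{EWO} inferred a $J$-dependent crossover from the resonance at small
$\bq$ to a band of width $8t$ at large $\bq$. By (C) and (D) it takes place at
$|\bq|\sim1/R$, that is $|\bq|\sim(J/t)^{1/4}$ for $T=0$, and (\ref{C}) is its
scaling function.

We now turn to the proof. The radius $R$ is that of the droplet proposed in
Refs.~\cite{Nagaev,RE,WA}, and absorption in a frozen cavity is a familiar
ansatz, for example for electron bubbles in helium~\cite{FD}. Here, however, the
cavity consists of quantum spins which every hop rearranges, so we have to show
that it is frozen and that its wall is hard. We first construct variables which
the hopping almost conserves. We then derive the static droplet picture in the
form we need, using coarse graining and the Faber-Krahn inequality as in the
Wiener sausage problem~\cite{DV}, and describing the medium as seen from the
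particle~\cite{KV}. Lastly we show that states of the Bijl-Feynman
type~\cite{Feynman}, built from the position of the hole relative to the
droplet, become exact excitations and carry the entire current. The letter $c$
denotes constants which may depend on fixed test functions, but not on $J$, $T$,
$\gamma$, $L$ or the block size $\ell$ introduced below.

We regard $\Psi=\varrho^{1/2}$ as a unit vector for the scalar product
${\rm Tr}\,\Phi^\dagger\Phi'$, on which operators act from the left. Thus
$\av O={\rm Tr}\,\varrho O=\av{\Psi,O\Psi}$. We set
\[
K=4-\sum_{\be}U_{\be},\qquad D_{\be}=R(U_{\be}-1),
\]
so that $\|D_{-\be}\Psi\|=\|D_{\be}\Psi\|$ and
$\sum_\alpha\|D_\alpha\Psi\|^2=R^2\av K$.

Cut both axes into intervals with lengths between $\ell$ and $2\ell$, where
$\ell\ge3$. This divides $\Lambda$ into rectangular blocks $B$. For a set $A$ of
sites let $P_A$ project on maximal total spin of the electrons in $A$, that is,
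on states symmetric in these spins. The $P_B$ commute with each other and with
$\br$. We denote their joint spectral projectors by $\Pi_{\bx,X}$, where $\bx$ is
the position of the hole and $X$ the union of the blocks with $P_B=1$. Let
$N(B)$ be the rectangle of $3\times3$ blocks centered on $B$, and let $Q$ be the
projector which equals $P_{N(B)}$ when the hole is in $B$. It commutes with all
$\Pi_{\bx,X}$. There is a $c_\ell\ge1$, depending only on $\ell$, such that
\begin{equation}
1-Q\le c_\ell K .
\label{nag}
\end{equation}
This is a local form of Nagaoka's theorem~\cite{Nagaoka}. Indeed, $K$ is a sum
of nonnegative bond terms, each of which is a sum of squared differences of
amplitudes related by a hop along that bond. Let $K_N$ be the sum over the bonds
within $N=N(B)$. Closed hole paths in such a rectangle generate all even
permutations of its spins~\cite{Wilson}, so hopping connects all configurations
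of $N$ with one hole and given $S^z$. On states with the hole in $N$ the kernel
of $K_N$ therefore lies in the range of $P_N$, and $K_N$ is bounded below by a
positive multiple of $1-P_N$. For given $\ell$ only finitely many rectangles
occur, and $\sum_BK_{N(B)}\le9K$. This proves (\ref{nag}). From now on we let
$\ell\to\infty$ so slowly that
\begin{equation}
\ell^2c_\ell/R\to0 .
\label{ell}
\end{equation}

For a function $G(\bx,X)$ we define $G^{\be}(\bx,X)=G(\bx+\be,X)$ and
\[
\hat G=\sum_{\bx,X}G(\bx,X)\Pi_{\bx,X},\qquad
\Gamma_{\be}=U_{\be}\hat GU_{\be}^\dagger-\widehat{G^{\be}} .
\]
The operator $\Gamma_{\be}$ measures the change of $X$ in a hop. If the hole is
in $B$ and $Q=1$, then the spins in $N(B)$ are still symmetric after the hop and
all other blocks are untouched. Hence $X$ does not change, and
\begin{equation}
\Gamma_{\be}Q=0 .
\label{GQ}
\end{equation}

The polarized region as seen from the hole is described by the function
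$m_{\bx,X}(\by)$, $\by\in\mathbb R^2$, which is $1$ if the site
$\bx+\lfloor R\by\rfloor$ (modulo $L$) belongs to $X$, and $0$ otherwise. It is
an element of the space ${\cal M}$ of measurable functions
$m:\mathbb R^2\to[0,1]$, which is compact and metrizable in the weak-$*$
topology. With $(\tau_{\bz}m)(\by)=m(\by+\bz)$ we have
$m_{\bx+\be,X}=\tau_{\be/R}\,m_{\bx,X}$. By a \emph{smooth observable} $G(m)$ we
mean a fixed smooth function of finitely many integrals $\int wm$, with smooth
and compactly supported $w$. We identify it with
$G(\bx,X)=G(m_{\bx,X})$. The derivatives $\partial_{\be}G$ and $\Delta G$ are
those of $\bz\mapsto G(\tau_{\bz}m)$ at $\bz=0$. They are again smooth
observables, and in particular bounded.

Adding one block to $X$ or removing it changes a smooth observable by at most
$c\ell^2/R^2$. Fix the position of the hole and consider a hop or an exchange
term on one bond. Up to an error $c\ell^2/R^2$ we may replace $G$ by a function
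which does not depend on the (at most two) blocks touched by the bond, and the
corresponding function of the remaining $P_B$ commutes with the hop or exchange.
Moreover, only $cR^2$ bonds touch blocks on which $G$ depends at all. Therefore
\begin{equation}
\|\Gamma_{\be}\|\le c\,\ell^2/R^2,\qquad
\Big\|\Big[\sum_{\av{ij}}h_{ij},\hat G\Big]\Big\|\le c\,\ell^2 .
\label{slow}
\end{equation}

Next we show that for every fixed $M\ge1$
\begin{equation}
R^2\av K+\frac\lambda\pi\sum_{\bx,X}\av{\Pi_{\bx,X}}\int_{[-M,M]^2}m_{\bx,X}
\le2\lambda+o(1).
\label{energy}
\end{equation}
Let $\cF(A)$ be the free energy of the undoped magnet on the set $A$, and
$\cF_1$ that of $H$ with one hole. For $T=0$ all free energies are ground state
energies. Deleting a bond changes a free energy by at most $J\le2\epsilon$.
Tiling the plane with copies of a block thus gives
$|\cF(B)+\epsilon|B||\le c\epsilon\ell$. Cutting out the blocks of any union $W$
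of blocks then gives
\begin{equation}
\big|\cF(\Lambda\setminus W)-\cF(\Lambda)-\epsilon|W|\big|\le c\,\epsilon|W|/\ell .
\label{cut}
\end{equation}
No error proportional to $L^2$ appears here.

For an upper bound on $\cF_1$, let $W$ consist of the blocks which meet a disc
of radius $R$ around a site $\bx_0$, so that $|W|\le\pi R^2+cR\ell$. Give the
hole the wave function $\varphi((\bx-\bx_0)/R)$, extended by zero and normalized.
Polarize the spins in $W$ along a common direction perpendicular to $z$, and put
$\Lambda\setminus W$ in its Gibbs state. In this state $K$ has the mean value
$(\lambda+o(1))/R^2$, by Riemann summation, and $h_{ij}$ has mean value zero
within $W$. By (\ref{scales}) and (\ref{cut}) its free energy is at most
$-4t+\cF(\Lambda)+(2\lambda+o(1))\Omega$. Now mix, with equal weights, at least
$L^2/(cR^2)$ such states with disjoint discs. They are mutually orthogonal, so
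the mixing entropy is at least $\ln(L^2/cR^2)$. Since $T\le c\Omega/R^2$,
\begin{equation}
\cF_1\le-4t+\cF(\Lambda)-T\ln L^2+(2\lambda+o(1))\Omega .
\label{upper}
\end{equation}

For the lower bound consider first one block, with or without the hole. Let it
contain $n$ spins, and let $h_B$ be the sum of the $h_{ij}$ within it. On the
range of $P_B$, $h_B$ acts as $(1-\gamma)Z$ with $Z=\sum_{\av{ij}}S_i^zS_j^z$.
This range is spanned by $n+1$ states, one for each value of $S^z$, in which all
configurations have equal amplitude. In each of them $S_i^zS_j^z$ has a mean
value $\ge-1/[4(n-1)]$, whence $P_Bh_BP_B\ge-1$. Comparing sampling with and
without replacement shows that disjoint bonds have covariance $O(1/n)$, so the
variance of $Z$ is at most $cn$. As $Z$ conserves $S^z$, this means
$\|(1-P_B)h_BP_B\|\le c\ell$. We drop these off-diagonal terms at the cost
$cJ\ell$. The operator $Jh_B-\epsilon|B|P_B$ then has $n+1$ levels
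$\ge-\epsilon|B|-J$ on the range of $P_B$. On the complement its free energy is
at least $\cF(B)-cJ\ell$, because removing one spin lowers $\cF(B)$ by at most
$4J$. Altogether the free energy of $Jh_B-\epsilon|B|P_B$ is at least
\begin{equation}
-\epsilon|B|-c\epsilon\ell-T\ln(n+2)\ge-\epsilon|B|-c'\epsilon\ell .
\label{block}
\end{equation}
Now fix the hole at $\bx$. Let $W$ consist of the blocks which meet
$\bx+[-MR-1,MR+1]^2$, and put $V_{\bx}=\sum_{B\subset W}|B|P_B$. Cutting out
these blocks and using (\ref{cut}) and (\ref{block}), we find that the spin
Hamiltonian $J\sum h_{ij}-\epsilon V_{\bx}$ has a free energy of at least
$\cF(\Lambda)-c\epsilon|W|/\ell=\cF(\Lambda)-o(\Omega)$. Let $p_{\bx}$ be the
probability of finding the hole at $\bx$, and $\varrho_{\bx}$ the corresponding
conditional spin state. Discarding the elements of $\varrho$ off-diagonal in
$\bx$ does not lower the entropy ${\cal S}$, so
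${\cal S}(\varrho)\le\ln L^2+\sum_{\bx}p_{\bx}{\cal S}(\varrho_{\bx})$. The Gibbs
variational principle, applied to each $\varrho_{\bx}$, yields
\[
\cF_1\ge-4t+t\av K+\epsilon\sum_{\bx}p_{\bx}{\rm Tr}\,\varrho_{\bx}V_{\bx}
+\cF(\Lambda)-T\ln L^2-o(\Omega).
\]
On the range of $\Pi_{\bx,X}$ we have
$V_{\bx}=|X\cap W|\ge R^2\int_{[-M,M]^2}m_{\bx,X}$ once $L/R$ is large.
Comparison with (\ref{upper}) proves (\ref{energy}). In particular
\begin{equation}
\av K\le c/R^2,\qquad\|D_{\be}\Psi\|\le c,\qquad
\|(1-Q)\Psi\|^2\le c\,c_\ell/R^2 .
\label{apriori}
\end{equation}

We can now identify the shape of the polarized region. The probabilities
$\av{\Pi_{\bx,X}}$ define a distribution of $m_{\bx,X}$ on ${\cal M}$. Any
subsequence has a further subsequence along which this distribution converges
weakly and $\|D_{\be}\Psi\|^2\to\kappa_{\be}$. It suffices to prove (A) and (C)
along such subsequences. We denote the limiting average by $\E$ and put
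$\kappa=\kappa_1+\kappa_2$. Then
\begin{gather}
\kappa+\frac\lambda\pi\,\E\int m\le2\lambda,
\label{P1}\\
\E\,\frac{1}{\pi\delta^2}\int_{|\by|<\delta}(1-m)\le c\,\delta
\qquad(\delta>0),
\label{P2}\\
\Big|\E\sum_\alpha\partial_\alpha G_\alpha\Big|\le
2\Big(\kappa\,\E\sum_\alpha G_\alpha^2\Big)^{1/2}
\label{P3}
\end{gather}
for all real smooth observables $G_1$, $G_2$. Inequality (\ref{P1}) follows from
(\ref{energy}) by letting $M\to\infty$ at the end. For (\ref{P2}) let
$I_{\bz}(\bx,X)$ be $1$ if $\bx+\bz\notin X$ and $0$ otherwise, where $\bz$ is a
lattice vector, so that $I_{\bz}^{\be}=I_{\bz+\be}$. The corresponding
$\Gamma_{\be}$ is Hermitian with norm at most $1$, and (\ref{GQ}) gives
$|\av{\Gamma_{\be}}|\le\av{1-Q}$. Hence, by (\ref{ell}) and (\ref{apriori}),
\[
\av{\hat I_{\bz+\be}}-\av{\hat I_{\bz}}\le2\av K^{1/2}+\av{1-Q}\le c/R .
\]
As $\hat I_0\le1-Q$, we obtain $\av{\hat I_{\bz}}\le c(1+|\bz|)/R$, and
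averaging over $\bz=\lfloor R\by\rfloor$ gives (\ref{P2}). For (\ref{P3}) we
note that by (\ref{slow}) and Taylor's formula
\begin{equation}
R\,(U_{\be}\hat GU_{\be}^\dagger-\hat G)=\widehat{\partial_{\be}G}+O(\ell^2/R)
\label{leibniz}
\end{equation}
in operator norm. We take the mean value of this equation for the direction
$-\be$ and insert $U_{\be}\Psi=\Psi+D_{\be}\Psi/R$. For real $G$ this gives
\begin{equation}
\av{\widehat{\partial_{\be}G}}=-2\,{\rm Re}\av{\hat G\Psi,D_{\be}\Psi}+o(1),
\label{parts}
\end{equation}
and (\ref{P3}) follows from the Schwarz inequality.

These three properties determine the limiting distribution. By (\ref{P1}) and
(\ref{P2}), $0<\int m<\infty$ almost surely. Let $-Y_\alpha(m)$ be the smallest
median of the coordinate $y_\alpha$ with respect to the weight $m$. Then
$\bY(\tau_{\bz}m)=\bY(m)+\bz$, and we may write $m=\tau_{\bY}s$, where the
`shape' $s=\tau_{-\bY}m$ is unchanged by translations of $m$. By (\ref{P3}) and
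the Riesz representation theorem there is a vector function $\bm v(m)$ with
$\E|\bm v|^2\le\kappa$ and $\E\,\partial_\alpha G=-2\E\,v_\alpha G$. Applying this
to translates of $G$ and integrating, we get
\[
\E\,G(\tau_{\bz}m)-\E\,G(m)=-2\int_0^1d\theta\;
\E\,[\bz\cdot\bm v(m)\,G(\tau_{\theta\bz}m)] .
\]
Both sides are integrals of $G$ against finite signed measures on ${\cal M}$.
Smooth observables are dense among the continuous functions by the
Stone-Weierstrass theorem, so the identity holds for all bounded measurable $G$.
We choose a bounded measurable function of $s$ times a smooth, compactly
supported function of $\bY$, and differentiate at $\bz=0$. It follows that for
almost every $s$ the conditional distribution $\rho_s$ of $\bY$ obeys
$\nabla\rho_s=2\bm v\rho_s$ in the sense of distributions. A finite measure whose
gradient is a finite measure has a density, and the equation then shows that the
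gradient of this density is integrable. The chain rule, applied to
$\sqrt{\rho_s+\delta}$ with $\delta\to0$, shows that $u_s=\sqrt{\rho_s}$ lies in
$H^1(\mathbb R^2)$ and that $\nabla u_s=\bm vu_s$. Thus
$\E\int|\nabla u_s|^2\le\kappa$. Letting $\delta\to0$ in (\ref{P2}) and using
Lebesgue's differentiation theorem, we also find $\E\int\rho_s(1-s)=0$.
Therefore $s=1$ almost everywhere on the set $\{u_s>0\}$, and the area $A_s$ of
this set is at most $\int s$.

The Faber-Krahn inequality states that a nonnegative $u\in H^1(\mathbb R^2)$
with $\int u^2=1$, which is positive on a set of finite area $A$, has
$\int|\nabla u|^2\ge\pi\lambda/A$. For $A=\pi$ equality holds only for
translates of $\varphi$. (In that case the symmetric decreasing rearrangement of
$u$ is $\varphi$, whose gradient vanishes in $\disc$ only at the origin, so $u$
is a translate of it by the Brothers-Ziemer theorem~\cite{BZ}.) Inserting this
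in (\ref{P1}),
\[
2\lambda\ge\kappa+\frac\lambda\pi\,\E\int s\ge
\lambda\,\E\Big[\frac{\pi}{A_s}+\frac{A_s}{\pi}\Big]\ge2\lambda .
\]
All steps must be equalities. Hence $\int s=A_s=\pi$, $u_s$ is a translate of
$\varphi$, and $s$ is the indicator function of its support. This disc is
centered because the medians of $s$ vanish. We have shown that
\begin{equation}
\kappa=\lambda,\qquad m=\tau_{\bY}1_\disc,\qquad
\bY\ \text{has the probability density}\ \varphi^2 .
\label{shape}
\end{equation}

We come to the dynamics. Choose a smooth, compactly supported $\bm w$ with
$\bm w(\by)=\by$ for $|\by|\le3$. The smooth observable
$\bY^\circ(m)=-\pi^{-1}\int\bm w\,m$ satisfies
$\bY^\circ(\tau_{\by}1_\disc)=\by$ for $|\by|<2$, so it measures the position of
the hole relative to the droplet. For a smooth complex function $g$ on
$\mathbb R^2$ let $\hat g$ be the operator belonging to $g(\bY^\circ)$. By
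(\ref{shape}), any two smooth observables obey
\begin{equation}
\av{\hat G\Psi,\hat G'\Psi}\to\int_\disc d^2y\;
\overline{G(\tau_{\by}1_\disc)}\,G'(\tau_{\by}1_\disc)\,\varphi(\by)^2 .
\label{iso}
\end{equation}
For a sequence of many-body vectors $\Phi$ and a function $\chi\in L^2(\disc)$
we write $\Phi\simeq\chi$ if for every $\delta>0$ there is a smooth $g$ with
$\|\chi-g\varphi\|<\delta$ and $\limsup\|\Phi-\hat g\Psi\|<\delta$. This
relation is linear. By (\ref{iso}) scalar products of such vectors converge to
those of the corresponding functions, so that $\Phi\simeq0$ means
$\|\Phi\|\to0$. Also by (\ref{iso}), $\Phi\simeq\chi$ implies
$\hat G\Phi\simeq G(\tau_{\by}1_\disc)\chi$. Clearly $\Psi\simeq\varphi$.

The essential point is that the same relation holds for the gradient of $\Psi$.
For real $g$, (\ref{parts}) and (\ref{iso}) give
\[
\|D_{\be}\Psi-\hat g\Psi\|^2\to
\kappa_{\be}+\int(\partial_{\be}g+g^2)\varphi^2
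=\kappa_{\be}-\frac\lambda2+\|\partial_{\be}\varphi-g\varphi\|^2 .
\]
The last term can be made arbitrarily small, so $\kappa_{\be}\ge\lambda/2$. But
$\kappa_1+\kappa_2=\lambda$ by (\ref{shape}), which forces
$\kappa_{\be}=\lambda/2$. Consequently
\begin{equation}
D_{\be}\Psi\simeq\partial_{\be}\varphi,\qquad
D_{\be}\,\hat g\Psi\simeq\partial_{\be}(g\varphi),
\label{grad}
\end{equation}
where the second relation follows from the first and (\ref{leibniz}). In other
words, the envelope $\varphi$ uses up all the available kinetic energy, and none
is left for an incoherent part of the current.

Let $\cL\Phi=[H,\Phi]/\Omega$. This operator is Hermitian, and
$\cL\,O\Psi=\Omega^{-1}[H,O]\Psi$ because $\Psi$ commutes with $H$. Since
$J/\Omega\le c/R^2$, the second bound in (\ref{slow}) gives
\[
\cL\,\hat G\Psi=-R^2\sum_{\be}
\big(\widehat{G^{\be}}-\hat G+\Gamma_{\be}\big)U_{\be}\Psi+O(\ell^2/R^2).
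\]
The term which changes $X$ is negligible. Indeed, by (\ref{GQ}), (\ref{slow}),
(\ref{apriori}) and (\ref{ell}),
\[
R^2\|\Gamma_{\be}U_{\be}\Psi\|\le
c\ell^2\big(\|(1-Q)\Psi\|+\|D_{\be}\Psi\|/R\big)\le c\,\ell^2\sqrt{c_\ell}/R\to0 .
\]
In the remaining terms we insert $U_{\be}=1+D_{\be}/R$ and expand $G^{\be}$ to
second order in $1/R$. The result is
$\cL\,\hat G\Psi=-\widehat{\Delta G}\,\Psi-\sum_{\be}
\widehat{\partial_{\be}G}\,D_{\be}\Psi+o(1)$. With (\ref{grad}) it follows that
\begin{equation}
\cL\,\hat g\Psi\simeq-\varphi\Delta g-2\nabla g\cdot\nabla\varphi
=(-\Delta-\lambda)(g\varphi),
\label{gen}
\end{equation}
the derivatives being taken inside $\disc$. To include the momentum transfer we
define
\[
\cL_{\bq}=e^{-i\bq\cdot\br}\cL\,e^{i\bq\cdot\br}
=\cL-R^2\sum_{\be}(e^{i\bq\cdot\be}-1)U_{\be},\qquad
\Phi_{\bq}=e^{-i\bq\cdot\br}j_\alpha(\bq)\Psi ,
\]
so that
\begin{equation}
\int d\omega\,C_\alpha(\bq,\omega)F(\omega/\Omega)
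=\av{\Phi_{\bq},F(\cL_{\bq})\Phi_{\bq}} .
\label{spec}
\end{equation}
For $R\bq\to\bk$ we insert $U_{\be}=1+D_{\be}/R$ once more and obtain from
(\ref{grad}) and (\ref{gen})
\begin{equation}
\cL_{\bq}\,\hat g\Psi\simeq\big[(\bk-i\nabla)^2-\lambda\big](g\varphi),\qquad
\frac Rt\,\Phi_{\bq}\simeq(k_\alpha-2i\partial_\alpha)\varphi .
\label{genq}
\end{equation}
Now take $g_\beta=e^{-i\bk\cdot\by}\psi_\beta/\varphi$. Both $\psi_\beta$ and
$\varphi$ continue analytically beyond the unit circle, on which $\psi_\beta$
vanishes and $\varphi$ has a simple zero. Therefore $g_\beta$ extends to a
smooth function on $\mathbb R^2$, and (\ref{genq}) gives
\begin{equation}
\big\|(\cL_{\bq}-\lambda_\beta+\lambda)\,\hat g_\beta\Psi\big\|\to0 .
\label{eigen}
\end{equation}
These are the excited states of the droplet. A bounded continuous $F$ obeys
$|F(z)-F(z_0)|\le\delta+c(\delta)|z-z_0|$ for every $\delta>0$, so (\ref{eigen})
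implies
$\|[F(\cL_{\bq})-F(\lambda_\beta-\lambda)]\hat g_\beta\Psi\|\to0$. The functions
$g_\beta\varphi$ form an orthonormal basis of $L^2(\disc)$. By (\ref{genq}),
$R\Phi_{\bq}/t$ is thus approximated in the limit, to any accuracy, by a finite
combination of the $\hat g_\beta\Psi$ with coefficients
$\av{\psi_\beta|e^{i\bk\cdot\by}(k_\alpha-2i\partial_\alpha)|\varphi}$. Since
$F(\cL_{\bq})$ is uniformly bounded, (\ref{spec}) proves (C).

For (A) we put $\bq=0$ and apply (C) to the function which equals $F(z)/z$ for
$z>0$ and zero otherwise. On its support $1-e^{-\omega/T}\to1$ uniformly,
because $T/\Omega\to0$. The only eigenfunctions which overlap with
$\partial_\alpha\varphi$ are the $p$-like ones,
$\psi\propto\cJ_1(b_n|\by|)\cos\theta$, with $\theta$ measured from the $\alpha$
axis. Their weights are
$f_n=4|\av{\psi|\partial_\alpha\varphi}|^2/(b_n^2-a^2)$. On the unit circle the
radial derivatives are $\partial_r\varphi=-a/\sqrt\pi$ and
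$\partial_r\psi=\pm b_n\sqrt{2/\pi}\cos\theta$, and Green's formula gives
\[
(b_n^2-a^2)\,|\av{\psi|\partial_\alpha\varphi}|
=\Big|\int_0^{2\pi}d\theta\;\partial_r\psi\,\partial_r\varphi\,\cos\theta\Big|
=\sqrt2\,ab_n .
\]
This is the value of $f_n$ in (\ref{A}). From
$(-\Delta-\lambda)(y_\alpha\varphi)=-2\partial_\alpha\varphi$ we get
$\sum_nf_n=-2\av{y_\alpha\varphi|\partial_\alpha\varphi}=1$, which completes the
proof of (A).

Statement (D) needs only (\ref{apriori}), which gives
\[
\Phi_{\bq}=2t\sin(q_\alpha/2)\Psi+O(t/R),\qquad
\|(\Omega\cL_{\bq}-\xi_{\bq})\Psi\|\le c\,t|\bq|/R .
\]
Since $\xi_{\bq}\ge4t|\bq|^2/\pi^2$, both errors are relatively small when
$R|q_\alpha|\to\infty$, and (D) follows from (\ref{spec}) as before.

It remains to prove (B). The lower bound is contained in (A). For the upper
bound let $\bq=q\be_\alpha$ with $q=2\pi/L$. We have the continuity equation
$[H,e^{i\bq\cdot\br}]=2\sin(q/2)j_\alpha(\bq)$, and detailed balance,
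$C_\alpha(-\bq,-\omega)=e^{-\omega/T}C_\alpha(\bq,\omega)$ for $\omega>0$.
Together they give a sum rule without a Drude term,
\begin{equation}
\sum_\pm\int_{0^+}^\infty d\omega\,\sigma_\alpha(\pm\bq,\omega)
=\sum_\pm\frac{\av{e^{\mp i\bq\cdot\br}[H,e^{\pm i\bq\cdot\br}]}}{4\sin^2(q/2)}
=t\av{U_\alpha+U_{-\alpha}}\le2t .
\label{fsum}
\end{equation}
Put $\zeta=(\eta t/\sqrt L)^{1/2}$, so that $\zeta/\eta\to0$ and
$t^2/(L\zeta^2)\to0$, and let
\[
\Sigma(\bq)=\int d\omega\,C_\alpha(\bq,\omega)\frac{\omega}{\omega^2+\zeta^2}
={\rm Re}\av{\Phi_{\bq},(\Omega\cL_{\bq}+i\zeta)^{-1}\Phi_{\bq}} .
\]
Detailed balance and (\ref{fsum}) imply $\Sigma(\bq)+\Sigma(-\bq)\le2t$.
Furthermore $\|\Phi_{\pm\bq}\|\le2t$, $\|\Phi_{\pm\bq}-\Phi_0\|\le tq$ and
$\Omega\|\cL_{\pm\bq}-\cL\|\le2tq$. By the resolvent identity
$|\Sigma(\pm\bq)-\Sigma(0)|\le cq(t^2/\zeta+t^3/\zeta^2)=o(t)$. Hence
\[
\frac{\eta^2}{\eta^2+\zeta^2}\int_\eta^\infty d\omega\,\sigma_\alpha(0,\omega)
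\le\int_{0^+}^\infty d\omega\,\sigma_\alpha(0,\omega)
\frac{\omega^2}{\omega^2+\zeta^2}=\Sigma(0)\le t\,[1+o(1)],
\]
which proves (B).

In summary, the optical conductivity of one hole in the 2D $t$-$J$ model has an
exact limit for small $J$ and $T$. It consists of discrete lines, and one
$s\to p$ transition takes all but $3.6\%$ of the weight. The spin background
enters only through its free energy, so the same spectrum holds for a quantum
antiferromagnet, an Ising antiferromagnet and a paramagnet. In this limit the
interpretation of the absorption as an internal excitation of a spin
bag~\cite{EWO} is thereby established. Its energy at $T=0$ is proportional to
$\sqrt{Jt}$, even for the $t$-$J_z$ model, for which the string picture was
designed.

The result is asymptotic, and the proof gives neither a rate of convergence nor
the line shapes or the dc mobility. It does not contradict the numerical results
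at the couplings of the cuprates~\cite{EWO,Bohrdt}, because the droplet has been
found to form only for $J/t$ below about $0.03$~\cite{WA}. It does show that the
linear law for the dominant peak is confined to intermediate $J/t$. Similarly,
the blue shift reported for $J=0$~\cite{XW} cannot continue to low temperature,
since the dominant peak must ultimately fall as $\sqrt T$. At $T=t/70$, where
that peak lies near $0.2t$, Eq.~(\ref{w1}) would give $0.65t$. This exceeds the
depth $(4-2\sqrt3)t\approx0.54t$ of the well estimated from retraceable
paths~\cite{BR}, which suggests that the simulations have not yet reached the
limit (\ref{limit}). The extension to a finite concentration of holes remains
open.

\end{document}
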